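\documentclass[12pt]{amsart}
\usepackage{amssymb, fullpage}
\usepackage[mathscr]{euscript}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{Claim*}{Claim}
\newtheorem*{factA}{Fact A}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\Sa}[1]{\ensuremath{\mathscr{#1}}}
\newcommand{\Cal}[1]{\ensuremath{\mathcal{#1}}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\nip}{\mathrm{NIP}}
\newcommand{\ov}{\operatorname{ov}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Erdos}{Erd\H{o}s}

\begin{document}
\title[]{Strongly minimal sets with many incidences and no groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Zil'ber's trichotomy principle fails even when linearity is measured by counting.
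For $d \ge 2$ and $\varepsilon > 0$ we construct a strongly minimal structure which does not interpret, or even locally trace define, an infinite group, but which defines a $K_{t,t}$-free graph on $M^d \times M^d$ with $n^{2 - 1/d - \varepsilon}$ edges between suitable $n$-element sets.
The exponent is optimal up to $\varepsilon$ and all of these edges can be taken to be generic.
The same structure fails the strong \Erdos-Hajnal property.
More generally, we show that every locally sparse sequence of finite hypergraphs embeds generically into a strongly minimal structure without groups.
\end{abstract}

\maketitle

\section*{Introduction}
Zil'ber's trichotomy principle says that a sufficiently tame structure is either linear or contains a field.
It is a theorem for o-minimal structures~\cite{PS}, and Hrushovski showed that it is false for strongly minimal structures~\cite{Hr}.
A second form of the principle has since emerged, in which linearity is measured by counting.
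A structure has {\bf near linear Zarankiewicz bounds} if, for every definable bipartite graph, every $t$, and every $\varepsilon > 0$, the $K_{t,t}$-free induced subgraphs on $n$ vertices have $O(n^{1+\varepsilon})$ edges.
It has linear Zarankiewicz bounds if we may take $\varepsilon = 0$.
Fact~A collects evidence that fields are the only obstruction.

\begin{factA}\leavevmode
\begin{enumerate}[leftmargin=*]
\item A theory with near linear Zarankiewicz bounds does not locally trace define an infinite field.
\item The converse holds for dp-minimal expansions of archimedean ordered abelian groups.
\item One-based theories and Hrushovski's ab initio structures, collapsed or not, have linear Zarankiewicz bounds and the strong \Erdos-Hajnal property.
\end{enumerate}
\end{factA}

The first two items are due to Walsberg~\cite{W}, who proposed near linear Zarankiewicz bounds as a notion of linearity for $\nip$ theories.
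Local trace definability, recalled below, is a weakening of interpretability.
It is needed because a weakly o-minimal structure can trace define a field without interpreting one~\cite{W}.
The third item is due to Chernikov and Starchenko~\cite{CS26}, following Evans~\cite{Ev}.
A counting version of the o-minimal trichotomy is proven in~\cite{BCSTT}, and near linear bounds were recently obtained for all $1$-semi-equational theories~\cite{GMMTY, To}.

\medskip
Fact~A(3) places the standard counterexamples to Zil'ber's conjecture on the linear side.
So it is natural to hope that the conjecture becomes true when it is stated in terms of counting, i.e.\ that the converse to Fact~A(1) holds for strongly minimal theories, or even for all $\nip$ theories.
We show that it does not.

\begin{thmA}
Fix $d \ge 2$ and $\varepsilon > 0$.
There is an $\aleph_1$-saturated strongly minimal structure $\Sa M = (M; R)$, with $R \subseteq M^d \times M^d$, which satisfies the following.
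\begin{enumerate}[leftmargin=*]
\item $\Th(\Sa M)$ does not locally trace define an infinite group.
In particular no model of $\Th(\Sa M)$ interprets an infinite group or field.
\item $R$ is $K_{t,t}$-free for some $t$, and for all large $n$ there are $n$-element sets $U, W \subseteq M^d$ with
\[ |R \cap (U \times W)| \ge n^{2 - 1/d - \varepsilon}. \]
\item $R$ has Morley rank $2d-1$ and degree one, and we may choose $U, W$ so that every element of $R \cap (U \times W)$ is generic in $R$ over a given countable set.
\item $R$ does not have the strong \Erdos-Hajnal property, so $\Sa M$ has no distal expansion.
\end{enumerate}
\end{thmA}

To our knowledge, every strongly minimal theory previously known to fail either linear Zarankiewicz bounds or the strong \Erdos-Hajnal property interprets an infinite field.
The exponent in (2) is optimal up to $\varepsilon$.
Indeed, in any strongly minimal structure a definable family of subsets of $M^d$ has dual VC density at most $d$~\cite{ADHMS}, so \cite[Thm.~2.1]{FPSSZ} gives the upper bound $n^{2 - 1/d + o(1)}$.
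When $d = 2$ our exponent passes the Szemer\'edi-Trotter exponent $4/3$ and approaches the exponent $3/2$ of the finite projective planes.

\medskip
By (3) the principle cannot be rescued by discarding sets of smaller rank or by passing to a complete type over a model.
In this respect $\Sa M$ behaves like a field.
If one moves a grid of points and lines by a generic map of the form $(x,y) \mapsto (x + a, y + bx + c)$, then every incidence becomes generic and the whole grid is algebraic over any one incidence.
Our configurations have both of these properties.

\medskip
Theorem~A follows from a general embedding theorem.
An {\bf $r$-graph} is a finite $r$-partite $r$-uniform hypergraph.
A sequence $(H_n)_{n \in \N}$ of $r$-graphs is {\bf locally sparse} if two distinct edges of any $H_n$ share at most $r-2$ vertices, and there is $\eta > 0$ such that for every $k$ the following holds in all but finitely many $H_n$:
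\[ \text{any $e$ edges, $1 \le e \le k$, cover at least $r + (1 + \eta)(e-1)$ vertices.} \]
This only constrains small subsets of $H_n$.
It allows $H_n$ to have $n^{r - 1 - \eta}$ edges on $O(n)$ vertices.

\begin{thmB}
Let $r \ge 3$ and let $(H_n)$ be a locally sparse sequence of $r$-graphs.
There is an $\aleph_1$-saturated strongly minimal structure $\Sa M = (M; R)$, with $R \subseteq M^r$, which satisfies the following.
\begin{enumerate}[leftmargin=*]
\item $R$ has Morley rank $r - 1$ and degree one, and its projection onto any $r-1$ coordinates is finite-to-one.
\item For every countable $A \subseteq M$, each $H_n$ has an embedding into $R$ which sends every edge to a generic of $R$ over $A$.
\item $\Th(\Sa M)$ does not locally trace define an infinite group.
\end{enumerate}
\end{thmB}

Theorem~C lists further consequences.
We say that a theory is {\bf groupless} if it does not locally trace define an infinite group.

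\begin{thmC}\leavevmode
\begin{enumerate}[leftmargin=*]
\item Any sequence of finite bipartite graphs with girth tending to infinity consists of induced subgraphs of a single graph definable in a groupless strongly minimal theory.
\item Fix $r \ge 3$ and $\varepsilon > 0$.
There is a groupless strongly minimal $(M; R)$ such that $R \subseteq M^r$ satisfies Theorem~B(1) and, for all large $n$, meets some product of $n$-element subsets of $M$ in at least $n^{r - 1 - \varepsilon}$ points.
\item There is a groupless strongly minimal theory which is not locally trace definable in any algebraically closed field or any distal structure.
\end{enumerate}
\end{thmC}

By (2) there is no Elekes-Szab\'o theorem whose power saving is uniform over strongly minimal theories.
Compare the exponent $11/6$ for surfaces over the complex numbers~\cite{RSZ} and the theorem of~\cite{CS21} for strongly minimal sets with distal expansions.

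\medskip
We describe the proof.
Hrushovski's predimension inequality allows a finite set to carry only linearly many relations.
A sparse random graph obeys such an inequality on small subsets and violates it badly as a whole, as in~\cite{SS, BS}.
We glue copies of the $H_n$ along a tree to form one edge-transitive hypergraph.
We then run Hrushovski's construction with copies of this hypergraph, which we call blocks, in place of relations.
The predimension treats a block as a single object, however many edges it has.
The difficulty is that lying in the same block is an infinite disjunction.
A block falls apart into many blocks in an ultrapower, so it is not clear that the predimension inequality is first order, or that the collapse can be carried out.
Both problems are solved by Proposition~\ref{prop:far}, which shows that distant parts of one block overlap so little that they may be treated as separate blocks.
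It plays the role of the weak CIT in Poizat's green fields~\cite{Po}.
The amalgamation argument follows~\cite{Hr, Zi}, and predimensions with large hyperedges appear in~\cite{HM, BP}.
The use of orientations in Section~\ref{section:groups} is an idea of Evans~\cite{Ev}.

\medskip
Two cases remain open.
We do not know whether a graph which attains the extremal exponent $2 - 1/d$ in a strongly minimal structure forces a field.
We also do not know whether the converse to Fact~A(1) holds for distal theories.

\section*{Conventions}
Definable sets may use parameters, and finite sets count as countable.
We often identify a tuple with its set of entries.
An $r$-graph $H$ with parts $W_1, \ldots, W_r$ has edge set $E \subseteq W_1 \times \cdots \times W_r$.
An {\bf embedding} of $H$ into $R \subseteq M^r$ is an injection of the vertices into $M$ such that an element of $W_1 \times \cdots \times W_r$ is in $E$ if and only if its image is in $R$.
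An element of a definable set is {\bf generic} over $A$ if its type over $A$ has the same Morley rank as the set.

\medskip
A bipartite graph has the {\bf strong \Erdos-Hajnal property} if there is $\lambda > 0$ such that any finite sets $U, W$ of vertices on opposite sides have subsets $U', W'$, with $|U'| \ge \lambda|U|$ and $|W'| \ge \lambda|W|$, which are joined by all edges or by none.

\medskip
A structure $\Sa M$ {\bf locally trace defines} $\Sa O$ if for every $\Sa O$-definable $X \subseteq O^m$ there are a map $\tau \colon O \to M^k$ and an $\Sa M$-definable $Y \subseteq M^{km}$ such that $X$ is the preimage of $Y$ under $\tau$, applied coordinatewise.
This agrees with the original definition by \cite[Prop.~2.4]{W}.
A theory locally trace defines $\Sa O$ if one of its models does.
Interpretable structures are locally trace definable.

\section{Gluing hypergraphs along a tree}\label{section:tree}
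In Sections~\ref{section:tree} to~\ref{section:groups} we fix $r \ge 3$, a locally sparse sequence $(H_n)$ of $r$-graphs, and a witness $\eta \le 1$ of local sparsity.
We set $\rho = r - 1$ and let $E_n$ be the set of edges of $H_n$.
We may suppose that each $H_n$ is nonempty and has no isolated vertices, as we can put each isolated vertex on a new edge whose other vertices are new.

\medskip
The {\bf overlap} of a finite family $\Cal S = (S_j)$ of finite sets is $\ov(\Cal S) = \sum_j |S_j| - |\bigcup_j S_j|$.
An element which lies in $m \ge 1$ members contributes $m - 1$, so shrinking the members cannot increase the overlap.
We say that $\Cal S$ is {\bf sparse} if every subfamily with $m \ge 1$ members has overlap at most $(\rho - \eta)(m-1)$.
In these terms, two distinct edges of any $H_n$ form a sparse family, and for each $k$ any $k$ or fewer distinct edges of $H_n$ form a sparse family once $n$ is large.

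\begin{lemma}\label{lem:glue}
Suppose that $(\Cal A, Y)$ and $(\Cal B, Y)$ are sparse families and $\bigcup \Cal A \cap \bigcup \Cal B \subseteq Y$.
Then $(\Cal A, \Cal B, Y)$ is sparse.
\end{lemma}

\begin{proof}
Let $c = \rho - \eta$.
Let $\Cal A' \subseteq \Cal A$ and $\Cal B' \subseteq \Cal B$ have $a \ge 1$ and $b \ge 1$ members, respectively.
Then
\[ \ov(\Cal A', \Cal B', Y) = \ov(\Cal A', Y) + \ov(\Cal B', Y) \le c(a + b). \]
Let $s = |\bigcup \Cal A' \cap \bigcup \Cal B'|$, so $\ov(\Cal A', \Cal B') = \ov(\Cal A') + \ov(\Cal B') + s$.
If $s \le c$ then this is at most $c(a + b - 1)$.
Suppose $s > c$.
We have $\ov(\Cal A') + s \le \ov(\Cal A', Y) \le ca$, and likewise $\ov(\Cal B') + s \le cb$.
Hence $\ov(\Cal A', \Cal B') \le c(a+b) - s \le c(a + b - 1)$.
\end{proof}

Choose an edge $e_n \in E_n$ for each $n$.
Let $\Gamma$ be the free group on the disjoint union of the sets $E_n \setminus \{e_n\}$, and regard $E_n$ as a subset of $\Gamma$ by identifying $e_n$ with $1$.
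Let $\Cal T$ be the graph whose nodes are the elements of $\Gamma$ and the pairs $(h, n) \in \Gamma \times \N$, where $(h,n)$ is adjacent to $he$ for each $e \in E_n$.
We call $(h,n)$ a {\bf copy node} of {\bf index} $n$.
Contracting the edge between $h$ and $(h,n)$ for all $h, n$ gives the Cayley graph of $\Gamma$, so $\Cal T$ is a tree.
The group $\Gamma$ acts on $\Cal T$ from the left.

\medskip
Let $V$ be the quotient of $\Gamma \times \{1, \ldots, r\}$ by the equivalence relation generated by declaring $(he, i) \sim (he', i)$ when $e, e' \in E_n$ have the same $i$th vertex.
Then $V$ is a countable left $\Gamma$-set.
We call its elements {\bf labels}.
Let $v_i$ be the class of $(1, i)$, so that $gv_i$ is the class of $(g,i)$.
Set
\[ V_g = \{gv_1, \ldots, gv_r\} \quad\text{and}\quad V_{(h,n)} = \bigcup_{e \in E_n} V_{he}. \]
For a set $X$ of nodes we let $V_X = \bigcup_{t \in X} V_t$.

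\begin{lemma}\label{lem:tree}\leavevmode
\begin{enumerate}[leftmargin=*]
\item If $t$ lies on the path from $t'$ to $t''$ then $V_{t'} \cap V_{t''} \subseteq V_t$.
\item Sending the $i$th vertex of $e \in E_n$ to $hev_i$ gives a bijection between the vertices of $H_n$ and $V_{(h,n)}$.
\item $|V_g \cap V_{g'}| \le r - 2$ for distinct $g, g' \in \Gamma$.
In particular $\Gamma$ acts faithfully on $V$.
\item If $V_g \subseteq V_{(1,n)}$ then $g \in E_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
A chain of generating equivalences from $(g,i)$ to $(g',i)$ gives a walk in $\Cal T$.
Two consecutive steps through the same copy node can be combined, so a shortest chain does not backtrack and hence follows the path from $g$ to $g'$.
Thus $gv_i = g'v_i$ if and only if, at each copy node on this path, the two adjacent nodes correspond to edges with the same $i$th vertex.
This gives (1) and (2).
For (3), let the path from $g$ to $g'$ begin $g, t, g''$.
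Then $V_g \cap V_{g'} \subseteq V_g \cap V_{g''}$, and by (2) this is the intersection of two distinct edges of a copy of some $H_n$.
For (4), let $e \in E_n$ be the neighbor of $(1,n)$ on the path to $g$.
Then $V_g \subseteq V_e$ by (1), so $g = e$ by (3).
\end{proof}

Proposition~\ref{prop:far} is the only place where we use local sparsity.

\begin{proposition}\label{prop:far}
For every finite $S \subseteq V$ and $k \ge 1$ there is a finite set $\Phi(S,k) \subseteq \Gamma$, containing $1$, with the following property.
If $m \le k$ and $g_1, \ldots, g_m \in \Gamma$ satisfy $g_i^{-1}g_j \notin \Phi(S,k)$ for all $i \ne j$, then $(g_1S, \ldots, g_mS)$ is sparse.
\end{proposition}

\begin{proof}
We begin with a claim.

\begin{Claim*}
Let $X$ be a finite subtree of $\Cal T$ and $C$ be a set of copy nodes in $X$.
Suppose that for each $t \in C$ the sets $V_g$, for $g$ a neighbor of $t$ in $X$, form a sparse family.
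Then the sets $V_Y$, for $Y$ a component of $X \setminus C$, form a sparse family.
\end{Claim*}

We apply induction on $|C|$.
The case $C = \varnothing$ is trivial.
Suppose $C = \{t\}$.
Each component $Y$ contains a unique neighbor $g_Y$ of $t$.
By Lemma~\ref{lem:tree}(1) a label in $V_Y \cap V_{Y'}$, for $Y \ne Y'$, is in $V_{g_Y} \cap V_{g_{Y'}}$.
So the $V_Y$ have the same overlaps as the $V_{g_Y}$.
Now suppose $|C| \ge 2$.
Some component $Y$ is adjacent to two nodes of $C$.
Hence $X$ is a union of two subtrees which intersect in $Y$ and which each omit a node of $C$.
Apply induction to both and combine the results using Lemmas~\ref{lem:tree}(1) and~\ref{lem:glue}.
This proves the claim.

\medskip
Fix a finite subtree $U$ with $1 \in U$ and $S \subseteq V_U$.
Fix $n_0$ such that every copy node in $U$ has index at most $n_0$, and any $k$ or fewer edges of $H_n$ form a sparse family when $n > n_0$.
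Let $\Phi(S,k)$ be the set of $g$ such that the path from $1$ to $g$ has at most $k|U| + k$ copy nodes, all of index at most $n_0$.
This set is finite, as each $E_n$ is finite.

\medskip
Let $g_1, \ldots, g_m$ be as in the statement and let $X$ be the smallest subtree containing every $g_iU$.
Suppose that $t \in X$ is not in any $g_iU$.
Then $t$ has degree at least two in $X$ and every branch of $X$ at $t$ contains some $g_iU$.
So $t$ has degree at most $m$, and fewer than $m$ such nodes have degree at least three.
Let $C$ be the set of copy nodes of $X$ which are not in any $g_iU$ and which either have degree two in $X$ or have index greater than $n_0$.
Then the claim applies to $C$.

\medskip
Let $i \ne j$.
The path from $g_i$ to $g_j$ has either a copy node of index greater than $n_0$ or more than $k|U| + k$ copy nodes.
In both cases it meets $C$.
Hence the $g_iU$ lie in distinct components of $X \setminus C$.
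As $g_iS \subseteq V_{g_iU}$, the claim shows that $(g_1S, \ldots, g_mS)$ is sparse.
\end{proof}

\section{Blocks and patterns}\label{section:blocks}
Let $L$ be the countable language with a sort of {\bf points} and a sort of {\bf frames}, a function $f \mapsto fg$ from frames to frames for each $g \in \Gamma$, and a function $f \mapsto f(v)$ from frames to points for each $v \in V$.
A {\bf system} is an $L$-structure, possibly with empty sorts, in which
\begin{enumerate}[leftmargin=*]
\item $(f, g) \mapsto fg$ is a right action of $\Gamma$,
\item $(fg)(v) = f(gv)$ for all $f, g, v$,
\item $v \mapsto f(v)$ is injective for every $f$.
\end{enumerate}
The action is free by Lemma~\ref{lem:tree}(3).
We call its orbits {\bf blocks}.
A point is {\bf incident} with, or lies on, the block of $f$ if it is in $f(V)$.
We view a system as a bipartite graph of points and blocks.
A subsystem is then a set of points and blocks which contains every point of each of its blocks.
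We let $\langle X \rangle$ be the subsystem generated by $X$.

\medskip
Give each point weight $1$ and each block weight $\rho$.
Let $X$ and $Y$ be sets of points and blocks, with $X$ finite.
We let $\delta(X/Y) \in \Z \cup \{-\infty\}$ be the total weight of $X \setminus Y$ minus the number of incidences in $X \cup Y$ that have an end outside $Y$, and we let $\delta(X) = \delta(X/\varnothing)$.
We have
\[ \delta(X \cup X'/Y) = \delta(X/Y) + \delta(X'/X \cup Y). \]
If $X$ is disjoint from $Y$ then $\delta(X/Y)$ is the infimum of $\delta(X/Y_0)$ over finite $Y_0 \subseteq Y$, and it can only decrease when $Y$ is enlarged outside $X$.
A subsystem $A$ of $N$ is {\bf strong}, written $A \le N$, if $\delta(X/A) \ge 0$ for every finite $X \subseteq N$.
Let $\Cal K$ be the class of systems $N$ with $\varnothing \le N$.

\begin{lemma}\label{lem:strong}\leavevmode
\begin{enumerate}[leftmargin=*]
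\item The relation $\le$ is transitive, and a union of a chain of strong subsystems of $N$ is strong.
\item Suppose that $A \le N$, $X$ is finite, and $\delta(X/A) \le \delta(X'/A)$ for all finite $X' \supseteq X$.
Then $\langle A \cup X \rangle \le N$, and no point outside $A \cup X$ lies on two blocks of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $A \le B \le N$ then $\delta(X/A) \ge \delta(X \cap B/A) + \delta(X/B) \ge 0$.
The claim on chains follows by taking infima.
We prove (2).
Adding to $X$ a point on one of its blocks does not increase $\delta(X/A)$, and adding a new point on two of its blocks would decrease it.
So if $X_0$ is obtained from $X$ by adding finitely many points of $\langle X \rangle$, then $X_0$ has the same minimality property as $X$.
Hence $\delta(Z/A \cup X_0) \ge 0$ for all finite $Z$.
Now take the infimum over $X_0$.
\end{proof}

If $A \le N$ then every finite set is contained in an $X$ as in (2).
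It follows that every countable subset of a member of $\Cal K$ lies in a countable strong subsystem.

\subsection{Patterns and their solutions}
A {\bf pattern} $\pi$ is a finite bipartite graph between point variables and frame variables, together with the following data.
Each incidence carries a label from $V$, and the incidences at a given frame variable carry distinct labels.
A tuple of distinct point variables is designated as the {\bf base}, and the remaining variables form the {\bf body}.
We define $\delta$ on sets of variables as above, giving frame variables weight $\rho$.
Let $\Phi_\pi = \Phi(S, k)$, where $S$ is the set of labels in $\pi$ and $k$ is the number of frame variables (take $k = 1$ if there are none).

\medskip
A {\bf solution} of $\pi$ over a tuple $b$ is an assignment $s$ of frames to the frame variables and of distinct points to the point variables, sending the base to $b$, such that
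\begin{enumerate}[leftmargin=*]
\item $s(y)(v) = s(x)$ whenever $y$ and $x$ are incident with label $v$,
\item $s(y') \ne s(y)g$ for all distinct frame variables $y, y'$ and all $g \in \Phi_\pi$.
\end{enumerate}
This is a quantifier free condition.
For a set $Y$ of variables, $s[Y]$ is the set of points and blocks determined by the values of $s$ on $Y$.
Note that two frame variables may be sent into the same block.
Conversely, a finite set $X$ of points and blocks gives a pattern with an obvious solution, once we choose a frame in each block of $X$.
We call this the {\bf pattern of $X$}.

\medskip
The next lemma shows that sending several frame variables into one block lowers the predimension.

\begin{lemma}\label{lem:key}
Let $s$ be a solution of $\pi$ in a system $N$ and let $A$ be a subsystem.
Let $Y$ be the set of variables sent outside $A$ and $Z$ be the set of variables sent into $A$.
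Let $m$ be the number of frame variables in $Y$ minus the number of blocks in $s[Y]$.
Then
\[ \delta(s[Y]/A) \le \delta(s[Y]/s[Z]) \le \delta(Y/Z) - \eta m. \]
If $\delta(s[Y]/A) = \delta(Y/Z)$ then $m = 0$, and every incidence between a block of $s[Y]$ and a point of $A \cup s[Y]$ is prescribed by $\pi$.
\end{lemma}

\begin{proof}
The first inequality is clear.
Let $S_y$ be the set of labels at the frame variable $y$.
As $A$ is a subsystem, no frame variable in $Z$ is incident with a point variable in $Y$.
So $\delta(Y/Z)$ is the number of point variables in $Y$ plus the sum of $\rho - |S_y|$ over the frame variables $y \in Y$.

\medskip
Let $Q$ be a block in $s[Y]$ and $f$ be a frame in $Q$.
Let $y_1, \ldots, y_n$ be the variables sent into $Q$, say $s(y_i) = fg_i$.
Then $g_i^{-1}g_j \notin \Phi_\pi$ for $i \ne j$.
The block $Q$ is incident with the points $f(g_iS_{y_i})$, all of which are values of $s$.
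By Proposition~\ref{prop:far} there are at least $\sum_i |S_{y_i}| - (\rho - \eta)(n-1)$ such points.
So $Q$ and its incidences contribute at most
\[ \rho - \sum_i |S_{y_i}| + (\rho - \eta)(n-1) = \sum_i (\rho - |S_{y_i}|) - \eta(n-1) \]
to $\delta(s[Y]/s[Z])$.
Summing over $Q$ gives the second inequality.
Equality throughout forces $m = 0$ and leaves no room for another incidence.
\end{proof}

\begin{lemma}\label{lem:elem}
The class of pairs $(N, A)$ with $A \le N$ is universally axiomatizable, and so is $\Cal K$.
\end{lemma}

\begin{proof}
We claim that $A \le N$ if and only if $\delta(Y/Z) \ge 0$ for every solution of every pattern, with $Y, Z$ as in Lemma~\ref{lem:key}.
The forward direction follows from that lemma.
If $\delta(X/A) < 0$, with $X$ disjoint from $A$, then $\delta(X/X_0) < 0$ for some finite $X_0 \subseteq A$, and we use the pattern of $X \cup X_0$.
\end{proof}

\subsection{Good patterns}
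A pattern with base $z$ and body $B \ne \varnothing$ is {\bf good} if $\delta(B/z) = 0$, we have $\delta(Y/z) > 0$ for every nonempty $Y \subsetneq B$, and every base variable is incident with a frame variable.
It follows that every nonempty $Y \subsetneq B$ has negative $\delta$ over the remaining variables.
It also follows that every point variable is incident with a frame variable.
So a subsystem which contains the frames of a solution contains the whole solution.

\medskip
Let $\sigma$ be good.
We let $D_\sigma$ be the system freely generated by a solution of $\sigma$.
It has a point for each point variable, a block for each frame variable $y$, the prescribed incidences, and a fresh point on the block of $y$ for each label not used at $y$.
Given a tuple $b$ of distinct points of a system $N$, of the same length as the base, we let $N + \sigma(b)$ be the union of $N$ and $D_\sigma$, with the base identified with $b$ and no other identifications.
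Each fresh point has exactly one incidence.
Hence a nonempty finite $X \subseteq (N + \sigma(b)) \setminus N$ satisfies $\delta(X/N) \ge 0$, with equality only if $X$ contains the whole body.
In particular $N \le N + \sigma(b)$.

\begin{lemma}\label{lem:free}
Suppose that $A \le N$, $\sigma$ is good, and $s$ is a solution of $\sigma$ in $N$ over $b \subseteq A$ which is not contained in $A$.
Then the body of $s$ is disjoint from $A$ and has $\delta = 0$ over $A$.
Furthermore $\langle A \cup s \rangle$ is strong in $N$, and is isomorphic over $A$ to $A + \sigma(b)$ by a map taking $s$ to the canonical solution.
\end{lemma}

\begin{proof}
In the notation of Lemma~\ref{lem:key}, $Y$ is a nonempty subset of the body and
\[ 0 \le \delta(s[Y]/A) \le \delta(Y/Z) \le 0. \]
So $Y$ is the whole body, the frames of $s$ lie in distinct blocks, and there are no unprescribed incidences.
Now apply Lemma~\ref{lem:strong}(2) to $s[Y]$.
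\end{proof}

Two good patterns $\sigma, \tau$ are {\bf equivalent} if some isomorphism $D_\sigma \to D_\tau$ takes the set of base points onto the set of base points.
Fix a set $\Sigma = \{\sigma_1, \sigma_2, \ldots\}$ containing exactly one good pattern from each equivalence class.

\begin{lemma}\label{lem:unique}
Let $\sigma, \tau \in \Sigma$.
Suppose that $s$ is a solution of $\tau$ in $N + \sigma(b)$ over a tuple from $N$, and that $s$ is not contained in $N$.
Then $\langle s \rangle$ is the new copy of $D_\sigma$, and $\tau = \sigma$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:free} the body of $s$ is disjoint from $N$ and has $\delta = 0$ over $N$.
So its blocks are exactly the new blocks, and $\langle s \rangle$ is the new copy of $D_\sigma$.
By the same lemma $\langle s \rangle$ is a copy of $D_\tau$.
In both descriptions the base is the intersection with $N$.
\end{proof}

\begin{lemma}\label{lem:step}
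Suppose $A \le N$ and $A \ne N$.
Then one of the following holds.
\begin{enumerate}[leftmargin=*]
\item Some $\sigma \in \Sigma$ has a solution in $N$, over a tuple from $A$, which is not contained in $A$.
\item There is a point outside $A$, and $A \cup \{p\} \le N$ for every such point $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\delta(X/A) = 0$ for some nonempty finite $X$ disjoint from $A$, and take $X$ minimal.
Let $b$ list the finitely many points of $A$ which lie on blocks of $X$.
The pattern of $X \cup b$ with base $b$ is good.
Apply Lemma~\ref{lem:free} and replace this pattern by the equivalent member of $\Sigma$ to get (1).
Now suppose that there is no such $X$.
For any point $p \notin A$ we have $\delta(X/A \cup \{p\}) = \delta(X \cup \{p\}/A) - 1 \ge 0$ for all finite $X$.
There is such a point, as a block outside $A$ with all of its points in $A$ would have negative $\delta$ over $A$.
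\end{proof}

We now give the two uniform bounds which make the collapse possible.

\begin{lemma}\label{lem:bounds}
For each good $\tau$ there are natural numbers $C_0(\tau) \le C_1(\tau) \le \cdots$ such that the following hold for every $N \in \Cal K$ and every tuple $b$ from $N$.
\begin{enumerate}[leftmargin=*]
\item If $A \le N$, then at most $C_0(\tau)$ solutions of $\tau$ over $b$ have both a frame in $A$ and a frame outside $A$.
\item Given $k \ge 1$ blocks of $N$, at most $C_k(\tau)$ solutions of $\tau$ over $b$ have all of their frames in these blocks.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that there is no bound in (1).
By Lemma~\ref{lem:elem} and compactness there are $A \le N \in \Cal K$ and $b$ with uncountably many such solutions.
Fix a finite $X \supseteq b$ such that $A' = \langle A \cup X \rangle \le N$, and fix a countable $B \le A'$ containing $X$.
Then $B \le N$ and $A' = A \cup B$.
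Let $s$ be one of our solutions which is not contained in $B$.
By Lemma~\ref{lem:free} its body is disjoint from $B$.
Its body meets $A'$, so by the same lemma $s$ is contained in $A'$.
Hence every frame of $s$ is in $A$, a contradiction.

\medskip
Suppose that there is no bound in (2) for some $k$.
For each $i \in \N$ fix $N_i \in \Cal K$, a tuple $b_i$, and a set $\Cal S_i$ of $i$ solutions over $b_i$ whose frames lie in $k$ blocks.
Let $(N, b, \Cal S)$ be a nonprincipal ultraproduct.
Then $N \in \Cal K$ and $\Cal S$ is uncountable.
Fix $n > k + |b|/\eta$ and a countable $A_0 \le N$ containing $b$.
Inductively choose $s_j \in \Cal S$ not contained in $A_{j-1}$ and let $A_j = \langle A_{j-1} \cup s_j \rangle$.
By Lemma~\ref{lem:free} each $A_j$ is strong, the bodies of $s_1, \ldots, s_n$ are disjoint, and their frames lie in distinct blocks.
So together they form a solution of the pattern $\pi$ which consists of $n$ copies of $\tau$ over a common base.
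The set of all variables of $\pi$ has $\delta = |b|$.
By \L o\'s's theorem $\pi$ has a solution in some $N_i$ whose frames lie in $k$ blocks.
Lemma~\ref{lem:key} with $A = \varnothing$ gives $0 \le |b| - \eta(n - k)$, a contradiction.
\end{proof}

\section{The strongly minimal theory}\label{section:sm}
Set $\mu(\sigma_n) = C_0(\sigma_n) + C_n(\sigma_n)$.
Let $\Cal K_\mu$ be the class of $N \in \Cal K$ in which each $\sigma \in \Sigma$ has at most $\mu(\sigma)$ solutions over each tuple.
This class is universally axiomatizable.

\begin{lemma}\label{lem:new base}
Suppose that $N \le N' \in \Cal K$ and that $N'$ has at most $n$ blocks outside $N$.
Then $\sigma_n$ has at most $\mu(\sigma_n)$ solutions in $N'$ over any tuple which is not contained in $N$.
\end{lemma}

\begin{proof}
Every such solution has a frame outside $N$.
Apply Lemma~\ref{lem:bounds}(1) to those which also have a frame in $N$, and Lemma~\ref{lem:bounds}(2) to the others.
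\end{proof}

\begin{lemma}\label{lem:definable}
For each $\sigma \in \Sigma$ there is a formula $\psi_\sigma$ such that, for all $N \in \Cal K_\mu$ and all tuples $b$ of distinct points, we have $N + \sigma(b) \notin \Cal K_\mu$ if and only if $N \models \psi_\sigma(b)$.
\end{lemma}

\begin{proof}
Let $k$ be the number of frame variables in $\sigma$.
Note that $N + \sigma(b) \in \Cal K$.
Suppose that $\sigma_n$ has more than $\mu(\sigma_n)$ solutions in $N + \sigma(b)$ over some $b'$.
If $b' \subseteq N$ then one of these solutions is not contained in $N$, so $\sigma_n = \sigma$ by Lemma~\ref{lem:unique}.
Otherwise $n < k$ by Lemma~\ref{lem:new base}.
So there is a single existential sentence $\theta$ such that $N + \sigma(b) \notin \Cal K_\mu$ if and only if $N + \sigma(b) \models \theta$.

\medskip
Split $\theta$ into cases according to which witnesses lie in $N$ and which lie in $D_\sigma$.
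All function symbols are unary, and an element of $N$ equals an element of $D_\sigma$ only when both are the same entry of $b$.
So $\theta$ becomes a finite disjunction of conjunctions of a first order statement about $(N,b)$ with a statement about $(D_\sigma, b)$.
The truth values of the latter do not depend on $N$.
\end{proof}

\begin{lemma}\label{lem:amalgam}
Suppose that $A \le N \in \Cal K_\mu$, $\sigma \in \Sigma$, and $b \subseteq A$.
If $A + \sigma(b) \in \Cal K_\mu$ and $N + \sigma(b) \notin \Cal K_\mu$, then $A + \sigma(b)$ is isomorphic over $A$ to a strong subsystem of $N$.
\end{lemma}

\begin{proof}
Let $A' = A + \sigma(b)$ and $N' = N + \sigma(b)$.
Then $N' = N \cup A'$ and $N \cap A' = A$, and both $N$ and $A'$ are strong in $N'$.
Fix $\tau \in \Sigma$ with more than $\mu(\tau)$ solutions in $N'$ over some $b'$.
Among these there is a solution $s$ not contained in $N$ and a solution $s'$ not contained in $A'$.

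\medskip
We show that $b' \subseteq A$.
Suppose that $b'$ is contained in neither $N$ nor $A'$.
Then every solution has a frame outside $N$ and a frame outside $A'$, and the latter is in $N$.
So there are at most $C_0(\tau)$ solutions, a contradiction.
If $b' \subseteq N$ then the frames of $s$ lie outside $N$ by Lemma~\ref{lem:free}, so $s \subseteq A'$ and hence $b' \subseteq A'$.
In the same way, if $b' \subseteq A'$ then $s' \subseteq N$ and hence $b' \subseteq N$.

\medskip
So $b' \subseteq A$, $s \subseteq A'$, and $s' \subseteq N$.
By Lemma~\ref{lem:unique} we have $A' = \langle A \cup s \rangle$.
By Lemma~\ref{lem:free} both $A'$ and $\langle A \cup s' \rangle$ are isomorphic over $A$ to $A + \tau(b')$, and $\langle A \cup s' \rangle \le N$.
\end{proof}

Let $T$ be the theory of those $N \in \Cal K_\mu$ which have infinitely many points and satisfy $N + \sigma(b) \notin \Cal K_\mu$ for all $\sigma \in \Sigma$ and all $b$.
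This is an elementary class by Lemma~\ref{lem:definable}.
To build a model, start with an infinite set of points and no blocks.
Go through the pairs $(\sigma, b)$, and pass from $N$ to $N + \sigma(b)$ as often as the result stays in $\Cal K_\mu$.
This happens at most $\mu(\sigma)$ times for each pair.
Once $N + \sigma(b) \notin \Cal K_\mu$, the same holds for every extension of $N$.
So after $\omega$ rounds we have a model of $T$.

\medskip
{\bf From now on $N$ is an $\aleph_1$-saturated model of $T$ and $M$ is its set of points.}
For countable $A \le N$, let $A^*$ be the smallest subsystem containing $A$ which contains every solution of every $\sigma \in \Sigma$ over each of its tuples.
Then $A^*$ is countable and algebraic over $A$.
It is strong by Lemmas~\ref{lem:free} and~\ref{lem:strong}(1).
By Lemma~\ref{lem:step} we have $A^* \cup \{p\} \le N$ for every point $p \notin A^*$.
As $p$ lies on no block of $A^*$ we also have $A \cup \{p\} \le A^* \cup \{p\}$.
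Therefore
\begin{equation}\label{eq:point}
A \cup \{p\} \le N \quad \text{for every point } p \notin A^*.
\end{equation}

\begin{lemma}\label{lem:rich}
Suppose that $A \le N$, $A \le B \in \Cal K_\mu$, and $B$ is countable.
Then $B$ is isomorphic over $A$ to a strong subsystem of $N$.
\end{lemma}

\begin{proof}
By Zorn's lemma and Lemmas~\ref{lem:strong}(1), \ref{lem:free}, and~\ref{lem:step}, it is enough to treat the cases when $B = A + \sigma(b)$ and when $B$ is $A$ together with one new point.
The first follows from Lemma~\ref{lem:amalgam}.
The second follows from \eqref{eq:point}, as $M$ is uncountable.
\end{proof}

\begin{proposition}\label{prop:sm}
Any isomorphism between countable strong subsystems of $\aleph_1$-saturated models of $T$ is elementary.
The theory $T$ is complete and its sort of points is strongly minimal.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:rich} these isomorphisms form a back-and-forth system, and the empty map is one of them.
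This gives the first claim and completeness.
By \eqref{eq:point} all points outside $A^*$ have the same type over a countable $A \le N$.
So every definable subset of $M$ is countable or cocountable, and hence finite or cofinite by saturation.
\end{proof}

Let $R = \{ (f(v_1), \ldots, f(v_r)) : f \text{ a frame of } N\}$ and let $\Sa M = (M; R)$.
Then $\Sa M$ is $\aleph_1$-saturated and strongly minimal.

\begin{proposition}\label{prop:R}
The structure $\Sa M$ satisfies (1) and (2) of Theorem~B.
\end{proposition}

\begin{proof}
Fix a countable $A \le N$.
Let $D$ be the system generated by a single block.
Every nonempty finite $X \subseteq D$ has $\delta(X/A) > 0$ in the disjoint union $A \sqcup D$.
So by Lemma~\ref{lem:free} any solution of a good pattern in $A \sqcup D$, over a tuple from $A$, lies in $A$.
Together with Lemma~\ref{lem:new base} this shows that $A \sqcup D \in \Cal K_\mu$.
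By Lemma~\ref{lem:rich} there is a block $Q$ of $N$ such that $\langle Q \rangle$ is disjoint from $A$ and $A \sqcup \langle Q \rangle \le N$.

\medskip
Let $f \in Q$.
For $j \le \rho$ the subsystem $A_j = A \cup \{f(v_1), \ldots, f(v_j)\}$ is strong in $A \sqcup \langle Q \rangle$, and hence in $N$.
By Proposition~\ref{prop:sm} and \eqref{eq:point}, $f(v_j)$ has the non-algebraic type over $A_{j-1}$ for $1 \le j \le \rho$.
So $(f(v_1), \ldots, f(v_r))$ has dimension at least $\rho$ over $A$.

\medskip
Let $\pi$ be a pattern with one frame variable, joined to $\rho$ base variables by $\rho$ of the labels $v_1, \ldots, v_r$.
Then $\pi$ is good.
An equivalent pattern in $\Sigma$ has the same solutions, up to translating the frame and permuting the base.
So $\pi$ has boundedly many solutions over each tuple.
Hence the projections of $R$ onto $\rho$ coordinates are finite-to-one and $R$ has Morley rank $\rho$, both in $N$ and in $\Sa M$.
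Now suppose that $f'$ is any frame such that $(f'(v_1), \ldots, f'(v_r))$ has dimension $\rho$ over $A$ in $N$, and let $b$ consist of $\rho$ independent coordinates.
Repeated application of \eqref{eq:point} gives $A \cup b \le N$.
By Lemma~\ref{lem:free}, $\langle A \cup \{f'\} \rangle$ is a strong copy of $A \sqcup D$.
By Proposition~\ref{prop:sm} all such $f'$ have the same type over $A$.
So $R$ has Morley degree one in $N$, and hence in $\Sa M$.

\medskip
Finally, fix $f \in Q$ and identify the vertices of $H_n$ with $V_{(1,n)}$ by Lemma~\ref{lem:tree}(2).
The injection $v \mapsto f(v)$ sends each $e \in E_n$ to $((fe)(v_1), \ldots, (fe)(v_r))$.
This tuple is generic in $R$ over $A$, as $fe \in Q$.
Conversely, let $f'$ be a frame such that each $f'(v_i)$ lies in $f(V_{(1,n)})$.
Then $f' \in Q$, as otherwise its block would have negative $\delta$ over $A \sqcup \langle Q \rangle$.
So $f' = fg$ with $V_g \subseteq V_{(1,n)}$, and $g \in E_n$ by Lemma~\ref{lem:tree}(4).
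Hence we have an embedding of $H_n$ into $R$.
\end{proof}

\section{Groups are not locally trace definable}\label{section:groups}
We say that a relation $S \subseteq X^n$ is {\bf coded by equalities} if there are $m \in \N$, a set $\Omega$, and maps $c \colon X \to \Omega^m$ and $\chi \colon X \to \N$ with the following property.
Whether $(a_1, \ldots, a_n) \in S$ depends only on the colors $\chi(a_1), \ldots, \chi(a_n)$ and on which entries of $c(a_1), \ldots, c(a_n)$ are equal to one another.
We show that every definable relation on $M$ is coded by equalities and that multiplication in a large group is not.

\medskip
A pattern is {\bf tight} if every nonempty subset of its body has negative $\delta$ over the remaining variables.
Let $\theta_\pi(z)$ be the formula which says that $\pi$ has a solution over $z$.

\begin{lemma}\label{lem:qe}
Modulo $T$, every parameter free formula in point variables is a boolean combination of equalities and formulas $\theta_\pi$ with $\pi$ tight.
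\end{lemma}

\begin{proof}
By compactness it is enough to show that two tuples $a, a'$ of distinct points of $N$ have the same type when they satisfy the same $\theta_\pi$.
Let $\partial(a)$ be the minimum of $\delta(X)$ over finite $X \supseteq a$.
Take $X$ minimal under inclusion among the sets attaining it.
The pattern $\pi$ of $X$ with base $a$ is tight, so it has a solution over $a'$.
Let $X'$ be the corresponding set of points and blocks.
Lemma~\ref{lem:key} with $A = \varnothing$ gives $\partial(a') \le \delta(X') \le \delta(X) = \partial(a)$.
By symmetry we have equality throughout.
So $X'$ is a copy of $X$ with the same labeled incidences.
By Lemma~\ref{lem:strong}(2), $\langle X \rangle$ and $\langle X' \rangle$ are strong and are isomorphic by a map taking $a$ to $a'$.
Apply Proposition~\ref{prop:sm}.
\end{proof}

\begin{proposition}\label{prop:coded}
Every relation on $M$ which is definable in $N$ without parameters is coded by equalities.
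\end{proposition}

\begin{proof}
As $N \in \Cal K$, the ends of any $k$ incidences have total weight at least $k$.
By Hall's marriage theorem, which holds for arbitrary families of finite sets, we can orient the incidences so that at most one arrow leaves each point and at most $\rho$ arrows leave each block.
For a tuple $a$ of points let $B_j(a)$ be the set of points and blocks that can be reached from $a$ by directed paths of length at most $j$.

\begin{Claim*}
If $\pi$ is tight and has $k$ variables, then every solution $s$ of $\pi$ over $a$ lies in $\langle B_{2k}(a) \rangle$.
\end{Claim*}

Let $Y_j$ be the set of variables sent outside $\langle B_j(a) \rangle$ and let $Z_j$ be its complement.
It suffices to show that $Y_{j+2} \subsetneq Y_j$ when $Y_j \ne \varnothing$.
In this case $\delta(s[Y_j]/s[Z_j]) < 0$ by tightness and Lemma~\ref{lem:key}.
So the incidences counted here cannot all be arrows leaving elements of $s[Y_j]$.
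Hence there is an arrow from some $p \in s[Z_j]$ to some $Q \in s[Y_j]$.
As $\langle B_j(a) \rangle$ is a subsystem, $p$ is a point and $Q$ is a block.
Either $p \in B_j(a)$, or $p$ lies on a block $Q' \in B_j(a)$.
In the second case there is an arrow from $Q'$ to $p$, since the only arrow leaving $p$ goes to $Q$.
In both cases $Q \in B_{j+2}(a)$.
This proves the claim.

\medskip
Fix a formula $\varphi(x_1, \ldots, x_n)$.
By Lemma~\ref{lem:qe} and the claim there is $\ell$ such that the truth of $\varphi(a)$ depends only on the isomorphism type of $(\langle B_\ell(a) \rangle, a)$.
Choose a frame $f_Q$ in each block $Q$, and label the incidence between $Q$ and $f_Q(v)$ by $v$.
Number the arrows leaving each point and block.
Directed paths from a point $p$ are then indexed by finite sequences from $\{1, \ldots, \rho\}$.
Let $c(p)$ list the endpoints of the paths from $p$ of length at most $\ell + 2$, with a dummy symbol when there is no path with a given index.
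Let $\chi(p)$ record which of these paths exist and the labels along them.
There are countably many possibilities for $\chi(p)$.

\medskip
Suppose that $a, a' \in M^n$ have the same colors and the same equalities between entries.
Matching the endpoints of corresponding paths gives a bijection $B_{\ell+2}(a) \to B_{\ell+2}(a')$.
It takes each $B_j(a)$, $j \le \ell + 2$, onto $B_j(a')$, and it preserves the labeled arrows leaving $B_{\ell+1}(a)$.
Every incidence within $B_\ell(a)$ is such an arrow.
If a point $p$ lies on two blocks of $B_\ell(a)$, then one of these two incidences is an arrow into $p$, so $p \in B_{\ell+1}(a)$ and both incidences are such arrows.
The same holds for $a'$.
So our bijection, together with the chosen frames, induces an isomorphism $\langle B_\ell(a) \rangle \to \langle B_\ell(a') \rangle$ taking $a$ to $a'$.
Hence $\varphi(a)$ and $\varphi(a')$ have the same truth value.
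\end{proof}

Fact~\ref{fact:er} is a consequence of the \Erdos-Rado theorem~\cite{ER}.

\begin{fact}\label{fact:er}
For each $n$, any coloring of the $n$-element subsets of $\beth_\omega$ with countably many colors has an infinite homogeneous set.
\end{fact}

\begin{lemma}\label{lem:group}
If $G$ is a group with $|G| \ge \beth_\omega$ then the relation $xy = z$ is not coded by equalities.
\end{lemma}

\begin{proof}
Suppose that it is coded by $c = (c_1, \ldots, c_m)$ and $\chi$.
Let $n = m + 2$.
Take distinct elements $(a_i)_{i < \beth_\omega}$ of $G$.
For a finite set $s$ of indices let $a_s$ be the product of the $a_i$, $i \in s$, in increasing order.
By Fact~\ref{fact:er} we may pass to a subsequence indexed by $\N$ with the following property.
When $|s|, |s'| \le n$, the color $\chi(a_s)$ and the equalities between entries of $c(a_s)$ and $c(a_{s'})$ depend only on the order type of the pair $(s, s')$.

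\medskip
Let $s = \{2, 4, \ldots, 2n\}$.
For $1 \le i \le n$ let $s^i$ be obtained from $s$ by replacing $2i$ with $2i + 1$, and let $s^{i,i'}$ be obtained by making this replacement at both $i$ and $i'$.
Say that $c_j$ {\bf moves at $i$} if $c_j(a_s) \ne c_j(a_{s^i})$.
As $n - 1 > m$, we can fix $1 \le i < n$ such that every $c_j$ which moves at $i$ also moves at some $i' > i$.
Let $u = \{2, \ldots, 2i\}$ and $w = s \setminus u$, and set
\[ x = a_u, \quad y = a_w, \quad z = a_s, \quad z' = a_{s^i}. \]
Then $xy = z \ne z'$.
We show that $(x,y,z)$ and $(x,y,z')$ have the same colors and the same equalities between entries, which is a contradiction.

\medskip
The elements $z$ and $z'$ have the same color and the same equalities among their own entries.
If $c_j$ does not move at $i$ then $c_j(z) = c_j(z')$.
So suppose that $c_j$ moves at $i$, and hence at some $i' > i$.
It is enough to show that neither $c_j(z)$ nor $c_j(z')$ is an entry of $c(x)$ or $c(y)$.

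\medskip
The pairs $(s, w)$ and $(s^i, w)$ have the same order type.
So if one of $c_j(z), c_j(z')$ is an entry of $c(y)$ then both are equal to that entry, and $c_j$ does not move at $i$.
The pairs $(s, u)$ and $(s^{i'}, u)$ have the same order type.
So if $c_j(z)$ is an entry of $c(x)$ then $c_j$ does not move at $i'$.
Finally, $(s^i, u)$ and $(s^{i,i'}, u)$ have the same order type.
So if $c_j(z')$ is an entry of $c(x)$ then $c_j(a_{s^i}) = c_j(a_{s^{i,i'}})$.
As $(s^i, s^{i,i'})$ and $(s, s^{i'})$ have the same order type, it again follows that $c_j$ does not move at $i'$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
By Proposition~\ref{prop:R} it remains to prove (3).
Suppose that some $\Sa M' \equiv \Sa M$ locally trace defines an infinite group $G$.
Then there are a map $\tau \colon G \to (M')^k$, a formula $\varphi$, and parameters $b$ such that $xy = z$ if and only if $\varphi(\tau(x), \tau(y), \tau(z), b)$.
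After passing to an elementary extension of $(G, \Sa M', \tau)$ we may suppose that $|G| \ge \beth_\omega$.
After replacing $N$ with a sufficiently saturated model of $T$ we may suppose that $\Sa M'$ is an elementary submodel of $\Sa M$.
Let $c, \chi$ code $\varphi$ as in Proposition~\ref{prop:coded}.
Assign to $g \in G$ the concatenation of the values of $c$ on the entries of $(\tau(g), b)$, and color $g$ by the values of $\chi$ on these entries.
This codes $xy = z$ by equalities, contradicting Lemma~\ref{lem:group}.
\end{proof}

\section{Zarankiewicz bounds and the strong \Erdos-Hajnal property}\label{section:zaran}
We now apply Theorem~B to random hypergraphs.
Lemma~\ref{lem:random} is an instance of \Erdos's deletion method.

\begin{lemma}\label{lem:random}
Fix $r \ge 2$ and $0 < \beta < r - 1$.
There are integers $k_n \ge 2$ tending to infinity and, for all large $n$, an $r$-graph $G_n$ with parts of size $n$ such that:
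\begin{enumerate}[leftmargin=*]
\item $G_n$ has at least $n^{r - \beta}/2$ edges.
\item Any $e$ edges, $1 \le e \le k_n$, cover at least $r + \beta(e-1)$ vertices.
\item Any product of subsets of the parts, each of size at least $n/k_n$, contains an edge.
\end{enumerate}
\end{lemma}

\begin{proof}
It is enough to produce $G_n$ for a fixed $k = k_n$ and all large $n$.
Include each possible edge independently with probability $n^{-\beta}$.
There are at most $2^{rn}$ products as in (3), and $r - \beta > 1$.
So by Chernoff's inequality, with probability tending to one every such product contains at least $\frac{3}{4} k^{-r} n^{r - \beta}$ edges and there are at least $\frac{3}{4}n^{r-\beta}$ edges in total.
Call a set of $e \le k$ edges bad if it covers $v < r + \beta(e-1)$ vertices.
For each of the finitely many such pairs $(e,v)$ the expected number of bad sets is $O(n^{v - \beta e})$, and $v - \beta e < r - \beta$.
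So with probability tending to one there are $o(n^{r - \beta})$ bad sets.
Delete an edge from each.
\end{proof}

\begin{lemma}\label{lem:ktt}
Let $\Sa M = (M;R)$ be as in Section~\ref{section:sm} and suppose $r = 2d$.
Then $R \subseteq M^d \times M^d$ is $K_{t,t}$-free for some $t$.
\end{lemma}

\begin{proof}
Let $k = r + 1$, $\Phi = \Phi(\{v_1, \ldots, v_r\}, k^2)$, and $t > k^3|\Phi|$.
Suppose that $U \times W \subseteq R$ with $|U| = |W| = t$.
Choose a frame witnessing each element of $U \times W$.
Call two distinct elements of $U \times W$ close if the frame of the second is a translate of the frame of the first by an element of $\Phi$.
There are at most $t^2|\Phi|$ close pairs.
Choose $k$-element sets $U' \subseteq U$ and $W' \subseteq W$ uniformly at random.
A given pair lies in $U' \times W'$ with probability at most $(k/t)^3$, so for some choice $U' \times W'$ contains no close pair.
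The frames attached to $U' \times W'$ then solve a pattern with $k^2$ frame variables, each having $r$ incidences, and at most $rk$ point variables.
This pattern has $\delta \le rk - k^2 < 0$.
By Lemma~\ref{lem:key} this contradicts $N \in \Cal K$.
\end{proof}

Given a bipartite graph $G$, let $G^{(d)}$ be the $2d$-graph obtained by replacing each vertex with a $d$-tuple of vertices.
An embedding of $G^{(d)}$ into $R$ realizes $G$ as an induced subgraph of $R \subseteq M^d \times M^d$.
Two distinct edges of $G^{(d)}$ share at most $d$ vertices, and $d \le 2d - 2$ when $d \ge 2$.
If $e$ edges of $G$ cover at least $2 + \beta(e-1)$ vertices, then the corresponding edges of $G^{(d)}$ cover at least $2d + d\beta(e-1)$ vertices.

\medskip
Fact~\ref{fact:distal} is due to Chernikov and Starchenko~\cite{CS18}.

\begin{fact}\label{fact:distal}
Every bipartite graph definable in a distal structure has the strong \Erdos-Hajnal property.
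\end{fact}

\begin{proof}[Proof of Theorem~A]
Fix $\beta < 1$ with $1/d < \beta < 1/d + \varepsilon$.
Let $G_n$ be the bipartite graphs given by Lemma~\ref{lem:random} with $r = 2$.
As $d\beta > 1$, the sequence $(G_n^{(d)})$ is locally sparse.
Apply Theorem~B to this sequence.
This gives (1) and (3), and (2) follows from Lemmas~\ref{lem:random}(1) and~\ref{lem:ktt}.
In the copy of $G_n$ inside $R$, two sets of size at least $n/k_n$ on opposite sides are joined by some edge, and two sets of size at least $t$ are not joined by all edges.
So $R$ does not have the strong \Erdos-Hajnal property.
Now apply Fact~\ref{fact:distal}.
\end{proof}

Fact~\ref{fact:zero} is due to R\'onyai, Babai, and Ganapathy~\cite{RBG}.

\begin{fact}\label{fact:zero}
A list of $m$ polynomials of degree at most $D$ in $k$ variables over a field has at most $\binom{mD + k}{k}$ zero patterns.
\end{fact}

\begin{proof}[Proof of Theorem~C]
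In a graph of girth greater than $k$, any $e \le k$ edges form a forest and so cover at least $2 + (e-1)$ vertices.
So if the girth of $G_n$ tends to infinity then $(G_n^{(2)})$ is locally sparse.
This gives (1).
For (2), apply Theorem~B to the $r$-graphs given by Lemma~\ref{lem:random} with $1 < \beta < \min\{1 + \varepsilon, 2\}$.

\medskip
We prove (3).
Let $G_n$ be as in the proof of Theorem~A, with $d = 2$.
List all graphs which are obtained from some $G_n$ by deleting a possibly empty set of edges.
Each $G_n$ contributes finitely many graphs, so their blow-ups form a locally sparse sequence.
Let $(M;R)$ be given by Theorem~B.
As before $R$ does not have the strong \Erdos-Hajnal property.
Furthermore at least $2^{n^{2 - \beta}/2}$ distinct $n \times n$ matrices occur as adjacency matrices of induced subgraphs of $R$.
Both statements depend only on $\Th(M;R)$.

\medskip
If a structure locally trace defines a model of $\Th(M;R)$, then it defines a bipartite graph which contains every finite induced subgraph of $R$, and both statements pass to this graph.
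(Distinct vertices have distinct images once we include equality in the relation being traced.)
By Fact~\ref{fact:distal} such a structure is not distal.
By quantifier elimination and Fact~\ref{fact:zero}, applied to $O(n^2)$ polynomials of bounded degree in $O(n)$ variables, a graph definable in an algebraically closed field gives only $2^{O(n \log n)}$ such matrices.
As $\beta < 1$, the structure is not an algebraically closed field.
\end{proof}

\end{document}
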